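\documentclass[aps,pra,onecolumn,amsmath,amssymb,amsfonts]{revtex4-1}
\renewcommand{\L}{\mathcal L}
\newcommand{\Le}{\mathcal L_{\rm eff}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\sz}[1]{[\![#1]\!]}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Metastable dynamics under electromagnetically induced transparency at any filling and in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study interacting four-level atoms under electromagnetically induced transparency, with any number of them stored in a second Rydberg level. We give the slow dynamics on the whole $2^N$-dimensional decoherence-free subspace in closed form and prove that it remains accurate in the thermodynamic limit. For a probe of amplitude $\eps$, local observables are reproduced on the timescale $\eps^{-2}$ with an error $\mathcal O(\eps^2)$. This order is attained, and the bound depends on neither the number of atoms nor the filling. Interactions may be strong and may decay as any summable power law, provided that the long-distance tail of the interaction between two stored excitations is of order $\eps^2$. We obtain the optical response with a similar uniform bound. At the exchange resonance, we prove that the effective dynamics generically prepares a Dicke state at every filling, and we determine the relaxation time of a single excitation.
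\end{abstract}

\maketitle

\section{Introduction}

Electromagnetically induced transparency (EIT) with Rydberg atoms converts atomic interactions into an optical response~\cite{Fleischhauer,Firstenberg}. An atom stored in a second Rydberg level changes the response of its neighbours. When exchange interactions are present, the probe light also moves the stored excitation through the medium~\cite{Li,Schempp,Whitlock}.

Macieszczak \emph{et al.}~\cite{source} described this motion as slow dynamics in a metastable decoherence-free subspace (DFS). For one stored excitation, they derived a master equation to second order in the probe amplitude $\eps$, found an entangled dark state, and estimated its preparation time numerically. They did not control the dependence of the neglected terms on the number of atoms $N$. This dependence matters, because the probe is an extensive perturbation. For $N\eps^2\gg1$, many atoms are outside the DFS at any moment, and they interact with each other.

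The formal rule for eliminating weakly driven levels is well known~\cite{Reiter}, and there are error estimates for systems of fixed size~\cite{Zanardi,Grigoletto}. The closest size-independent result known to us is that of Kashyap \emph{et al.}~\cite{Kashyap}, who proved a local error $\mathcal O(\eps^2)$ for the elimination of ancilla qubits. Their ancillas are mutually non-interacting, directly damped, and coupled to the system by weak terms of finite range. Their system Hamiltonian is as weak as the induced rates. Each of these assumptions fails in Rydberg EIT. The eliminated excitations interact strongly, are damped only through the control laser, and trade places with the stored ones at a rate that stays finite as $\eps\to0$.

In this work we prove an $N$-independent error bound for Rydberg EIT at every filling of the DFS. As in Ref.~\cite{Kashyap}, we combine bounds on excitation numbers with the locality of the effective dynamics. The main new step is to prove that the interacting fast excitations follow the stored ones \emph{locally}, in every many-body configuration and at all times.

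Section~\ref{sec:system} defines the model and Sec.~\ref{sec:MM} describes its relaxation towards the DFS. The main result is stated in Sec.~\ref{sec:eff}. Sections~\ref{sec:pol} and~\ref{sec:ss} treat the optical response and the stationary states, and Sec.~\ref{sec:sum} concludes. Proofs are given in the Appendices.

\section{The system}\label{sec:system}

We use the model of Ref.~\cite{source}. A probe couples the ground state $|1\rangle$ of atom $j$ to a decaying level $|2\rangle$, with Rabi frequency $\Omega_j$. A control field couples $|2\rangle$ to a Rydberg level $|3\rangle$, and excitations are stored in a Rydberg level $|4\rangle$. The decay rate of $|2\rangle$ is our unit of frequency. With $\sigma^j_{ab}=|a_j\rangle\langle b_j|$ and $\mathcal D(L)\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$,
\begin{align}
\frac{\dd\rho}{\dd t}&=\L\rho=-i\Big[\sum_jH_j+\sum_{j<k}H_{jk},\rho\Big]+\sum_j\mathcal D(\sigma_{12}^j)\rho,\label{eq:master}\\
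H_j&=\delta_2\sigma^j_{22}+\delta_3\sigma^j_{33}+(\Omega_j\sigma^j_{21}+\Omega_c\sigma^j_{32}+\text{h.c.}),\\
H_{jk}&=\sum_{a,b=3,4}V^{ab}_{jk}\sigma^j_{aa}\sigma^k_{bb}+(U_{jk}\sigma^j_{34}\sigma^k_{43}+\text{h.c.}).
\end{align}
Here $V^{ab}_{jk}=V^{ba}_{kj}$ and $U_{jk}=U_{kj}^*$, and both vanish for $j=k$. We take $\Omega_c>0$, since the phase of the control field can be absorbed into $|3_j\rangle$ and $|4_j\rangle$.

The atoms occupy arbitrary points $\mathbf r_j\in\mathbb R^d$ at mutual distances $r_{jk}\ge1$. We assume
\begin{equation}
|\Omega_j|\le\eps\le1,\qquad |U_{jk}|,\,|V^{ab}_{jk}|\le JF_{jk},\qquad F_{jk}=(1+r_{jk})^{-s},\quad s>d.
\end{equation}
The strength $J$ need not be small. Van der Waals interactions are thus included for $d\le3$, and dipolar ones for $d\le2$. Throughout, $C$ and $c$ are positive constants that may change from line to line. They depend only on $d,s,J,\Omega_c,\delta_2,\delta_3$, and on the integer $z$ of Sec.~\ref{sec:eff} where it is used. They never depend on $N$, $\eps$, time, the positions or the state.

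\section{Metastable manifold}\label{sec:MM}

Let $|S\rangle$ denote the state with the atoms of a set $S$ in $|4\rangle$ and all others in $|1\rangle$. At $\eps=0$ these $2^N$ states span a DFS, with Hamiltonian
\begin{equation}
H_4=\sum_{j<k}V^{44}_{jk}n_jn_k,\qquad n_j=\sigma^j_{44},\qquad H_4|S\rangle=E_S|S\rangle.
\end{equation}
The number $m=\sum_jn_j$ of stored excitations is conserved for every $\eps$.

A large system can be close to the DFS only locally. Let $q_j=\sigma^j_{22}+\sigma^j_{33}$. Appendix~\ref{app:mom} shows that for every initial state and all $j\ne k$,
\begin{equation}
\av{q_j}\le C(\eps^2+e^{-ct}),\qquad \av{q_jq_k}\le C(\eps^4+e^{-ct}).\label{eq:mom}
\end{equation}
The exponential terms are absent if $\rho(0)$ is supported on the DFS. Local relaxation therefore takes a time independent of $N$ and $m$.

We describe the stored excitations by the $N$-qubit state $\bar\rho(t)$ obtained by resetting levels $|2\rangle$ and $|3\rangle$ to $|1\rangle$. That is, we apply to each atom the channel with Kraus operators $\sigma_{11}+\sigma_{44}$, $\sigma_{12}$ and $\sigma_{13}$. This leaves all correlation functions of $n_j$, $\sigma^j_{14}$ and $\sigma^j_{41}$ on distinct atoms unchanged.

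\section{Effective equations of motion}\label{sec:eff}

\emph{Generator.} Suppose that atom $k\notin S$ absorbs a probe photon. The resulting $|3\rangle$-excitation moves by exchange within the set $T=S\cup\{k\}$, until some atom $j\in T$ emits a photon. Its motion is governed by two $|T|\times|T|$ matrices,
\begin{equation}
h^T_{jk}=U_{jk}+\delta_{jk}\Big(\delta_3+\sum_{l\in T}V^{34}_{jl}\Big),\qquad E^T_{jk}=\delta_{jk}E_{T\setminus j}.
\end{equation}
With $\eta=-\delta_2+i/2$, define
\begin{equation}
g^T_{jk}=\left[\left(E_{T\setminus k}-\begin{pmatrix}E^T-\eta&\Omega_c\\ \Omega_c&E^T+h^T\end{pmatrix}\right)^{-1}\right]_{jk},\label{eq:g}
\end{equation}
where the entry is taken from the upper left block. The inverse always exists (Appendix~\ref{app:loc}). The effective generator on the DFS is
\begin{align}
\Le\rho&=-i[H_4+H',\rho]+\sum_j\mathcal D(L_j)\rho,\label{eq:Leff}\\
L_j&=\sum_{T\ni j}\sum_{k\in T}g^T_{jk}\Omega_k\,|T\setminus j\rangle\langle T\setminus k|,\qquad H'=\frac12\sum_j(\Omega_j^*L_j+\text{h.c.}).\label{eq:Lj}
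\end{align}
This is the generator prescribed by the formal rule of Ref.~\cite{Reiter}. It involves no secular approximation. When $V^{44}=0$ or $m=1$,
\begin{equation}
g^T=h^T(\Omega_c^2+\eta h^T)^{-1}.\label{eq:g0}
\end{equation}
For $m=1$, the diagonal and off-diagonal entries of $ig^T$ are the coefficients $\alpha$ and $\beta$ of Ref.~\cite{source}.

For $m>1$ the generator is not a sum of two-body terms. Take three atoms in a row, with nearest-neighbour couplings $V^{34}=-U=V$ and $\delta_3=V^{44}=0$. Then
\[
g^{\{1,2,3\}}_{13}=-\frac{\eta V^2}{(\Omega_c^2+\eta V)(\Omega_c^2+3\eta V)}.
\]
An excitation can thus hop between two atoms that do not interact, provided that the atom between them holds another one.

\emph{Accuracy.} Fix an integer $z\ge0$ and mark any collection of pairs such that each atom belongs to at most $z$ of them, for example all pairs within a given distance. Let
\begin{equation}
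V_{\rm t}=\max_j\sum_{k:\ jk\ \rm unmarked}|V^{44}_{jk}|
\end{equation}
be the remaining tail of $V^{44}$. Our main result is the following. \emph{For every initial state on the DFS, every set $\Lambda$ of atoms and all $t\ge0$,}
\begin{equation}
\big\|\Tr_{\Lambda^c}\big[\bar\rho(t)-e^{t\Le}\rho(0)\big]\big\|_1\le C|\Lambda|^2\,\eps^2\,e^{C(\eps^2+V_{\rm t})t}.\label{eq:main}
\end{equation}
\emph{Moreover, whatever the tail of $V^{44}$,}
\begin{equation}
\big\|\bar\rho(t)-e^{t\Le}\rho(0)\big\|_1\le CN^2\eps^2(1+\eps^2t).\label{eq:global}
\end{equation}
The proof occupies Appendices~\ref{app:mom}--\ref{app:main}.

If $V_{\rm t}=\mathcal O(\eps^2)$, Eq.~\eqref{eq:main} gives an error $\mathcal O(\eps^2)$ on the slow timescale $t\sim\eps^{-2}$, uniformly in $N$ and $m$. The limit $N\to\infty$ may then be taken before the weak-probe limit. No small-tail condition is placed on $U$, $V^{34}$ or $V^{33}$. For $m=1$ the interaction $V^{44}$ plays no role, so we may set $V_{\rm t}=0$. Both bounds also hold for a time-dependent probe with $|\dot\Omega_j|\le\eps^3$, with the time-ordered effective evolution.

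The order $\eps^2$ cannot be improved. For non-interacting atoms with $\delta_3=0$ we have $\Le=0$. In the exact dynamics, however, the coherence $|1\rangle\langle4|$ is projected within a time of order one onto the dark state $\propto\Omega_c|1\rangle-\Omega_j|3\rangle$. This multiplies $\av{\sigma^j_{41}}$ by $\Omega_c^2/(\Omega_c^2+|\Omega_j|^2)$.

\section{Optical response}\label{sec:pol}

The jump operators also determine the polarization. For initial states on the DFS, Appendix~\ref{app:main} gives
\begin{equation}
\big|\av{\sigma^j_{12}}-\Tr[L_j\bar\rho(t)]\big|\le C(\eps e^{-ct}+\eps^3).\label{eq:pol}
\end{equation}
This holds for all $N$, $m$ and $t$, and for any tail of $V^{44}$. For $m=1$, $\Tr[L_j\bar\rho]$ is the non-local response found in Ref.~\cite{source}. One may replace $\bar\rho(t)$ by $e^{t\Le}\rho(0)$ at the cost of a further error $C\eps^3e^{C(\eps^2+V_{\rm t})t}$. After a short transient, the response of an arbitrarily large medium is therefore fixed by the slow dynamics of its stored excitations.

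\section{Stationary states}\label{sec:ss}

We now consider the exchange resonance
\begin{equation}
\delta_3=0,\qquad V^{44}=0,\qquad V^{34}_{jk}=-U_{jk}=V_{jk}\ge0,\label{eq:res}
\end{equation}
with arbitrary $V^{33}$ and all $\Omega_j\ne0$. We assume that the pairs with $V_{jk}>0$ form a connected graph. On a bipartite graph the case $U=+V^{34}$ is equivalent, by a change of sign of $|4\rangle$ on one sublattice.

\emph{Dicke states.} Under Eq.~\eqref{eq:res}, $h^T$ is the weighted Laplacian of the graph restricted to $T$. Hence $g^T$ annihilates constant vectors, and all $L_j$ annihilate
\begin{equation}
|D_m\rangle\propto\sum_{|S|=m}\Big(\prod_{j\in S}\Omega_j\Big)|S\rangle.\label{eq:Dicke}
\end{equation}
Appendix~\ref{app:dicke} proves the following. \emph{For given $V_{jk}$ and $\delta_2$, and all but finitely many values of $\Omega_c$, every state with $m$ excitations converges to $|D_m\rangle$ under $\Le$. The exceptional values, if there are any, do not depend on the probe profile.}

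The product states $\bigotimes_j(|1\rangle+\xi\Omega_j|4\rangle)$ are superpositions of the $|D_m\rangle$, so they are dark for every $\xi$. By Sec.~\ref{sec:pol}, their exact polarization after the transient is $\mathcal O(\eps^3)$ on the slow timescale. The medium thus stays transparent to leading order while holding a finite density of excitations.

\emph{Relaxation time.} Let $m=1$, $|\Omega_j|=\eps$, and $V_{jk}=V$ on all edges. Set
\[
g_0=\frac{V}{\Omega_c^2+2\eta V},\qquad\Gamma=\eps^2|g_0|^2.
\]
Let $\Delta$ be the unweighted graph Laplacian and $d_{\max}$ the largest degree. Let $y_-$ and $y_+$ be the smallest and largest diagonal entries of the pseudoinverse of $\Delta$. Appendix~\ref{app:gap} shows that, at every detuning $\delta_2$, the spectral gap $\lambda$ of $\Le$ obeys
\begin{equation}
\lambda_-:=\frac{\Gamma}{N(3y_++4)}\le\lambda\le\frac{(4+8d_{\max})\Gamma}{Ny_-}.\label{eq:gap}
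\end{equation}
The infidelity with $|D_1\rangle$ is at most $\frac32e^{-\lambda_-t}$ for every initial state. On periodic hypercubic lattices, $y_+=y_-$ is of order $N$, $\ln N$ and $1$ for $d=1,2,3$. The relaxation times are then of order $N^2/\Gamma$, $N\ln N/\Gamma$ and $N/\Gamma$.

For an open chain, Ref.~\cite{source} proved the asymptotic bound $\lambda\le12\Gamma/N^2$ and inferred $\lambda\approx\pi^2\Gamma/N^2$ from numerics. Equation~\eqref{eq:gap} supplies a lower bound of the same order. At the detuning $\delta_2=\Omega_c^2/2V$ recommended there, we find for every $N\ge2$
\begin{equation}
\lambda=4\Gamma\sin^2\frac{\pi}{2N},\qquad\Gamma=\eps^2.\label{eq:exact}
\end{equation}

The same dependence on dimension is known for Dicke-state preparation with engineered two-site jumps~\cite{Caspar,Doerstel}. Reference~\cite{Doerstel} also obtains a gap of the form~\eqref{eq:exact} for such a protocol on a ring, at all fillings. Those solutions rest on closed equations for pair correlations. They do not cover Eq.~\eqref{eq:Lj}, in which different bonds contribute coherently to one jump.

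\section{Summary and conclusions}\label{sec:sum}

We have extended the effective dynamics of interacting EIT to the full DFS and proved that its local error is of second order in the probe, independently of the size and filling of the system. This also controls the optical response. At resonance the effective dynamics generically prepares Dicke states.

Several limitations remain. The constants have not been optimized, and Eq.~\eqref{eq:main} grows exponentially in the slow time, whereas the growth is polynomial in the finite-range setting of Ref.~\cite{Kashyap}. For a fixed power-law $V^{44}$ and $\eps\to0$, we reach the slow timescale only through Eq.~\eqref{eq:global}. That bound is also the informative one for very dilute states, whose local signal lies below $\eps^2$. Finally, we have no rate of convergence to $|D_m\rangle$ for $m>1$, and we have treated the probe as a prescribed field.

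\appendix

\section{Population of the fast levels}\label{app:mom}

We write $\av Y=\Tr[Y\rho(t)]$ and $\|Y\|_\rho=\av{Y^\dagger Y}^{1/2}$, so that $|\av{Y^\dagger ZY'}|\le\|Y\|_\rho\|Z\|\|Y'\|_\rho$. A ball of radius $r$ contains at most $C(1+r)^d$ atoms, and hence $\sum_kF_{jk}\le C$.

\emph{Weights.} For a centre $\mathbf r_0$ and $\ell\ge1$, let $\theta_j=(1+|\mathbf r_j-\mathbf r_0|/\ell)^{-s}$. Then $\sum_j\theta_j\le C\ell^d$ and
\begin{equation}
\sum_kF_{jk}|\theta_k-\theta_j|\le\zeta\theta_j,\qquad\zeta\to0\ \text{ as }\ell\to\infty.\label{eq:theta}
\end{equation}
To see this, put $R=\ell+|\mathbf r_j-\mathbf r_0|$. For $r_{jk}\le R/2$ we have $|\theta_k-\theta_j|\le C\theta_j\min(1,r_{jk}/\ell)$, and $\sum_kF_{jk}\min(1,r_{jk}/\ell)\to0$ uniformly. The other atoms contribute at most $C\theta_jR^{d-s}+CR^{-s}\ell^d\le C\ell^{d-s}\theta_j$.

Equation~\eqref{eq:theta} also holds for a sum of two such weights and for $\theta\equiv1$. We always take $\zeta\le1$, so that $\sum_kF_{jk}\theta_k\le C\theta_j$.

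\emph{Single atom.} Since $|3\rangle$ does not decay directly, we add a small cross term to the population, as in the theory of hypocoercivity~\cite{Villani}. On the span of $|2\rangle$ and $|3\rangle$, set
\[
k_0=\begin{pmatrix}-\eta&\Omega_c\\ \Omega_c&\delta_3\end{pmatrix},\qquad p=\begin{pmatrix}1&i\kappa\\-i\kappa&1\end{pmatrix},\qquad0<\kappa\le\tfrac12.
\]
The matrix $i(k_0^\dagger p-pk_0)$ has diagonal entries $-1+2\kappa\Omega_c$ and $-2\kappa\Omega_c$, and off-diagonal entries $\mathcal O(\kappa)$. For small $\kappa$ it follows that
\begin{equation}
i(k_0^\dagger p-pk_0)\le-\tfrac12|2\rangle\langle2|-\kappa\Omega_c.\label{eq:2x2}
\end{equation}

\emph{Moments.} Let $p_j$ act as $p$ on levels $2,3$ of atom $j$ and as zero on levels $1,4$. For $|\Lambda|=n\in\{1,2\}$, let $p_\Lambda,q_\Lambda,\theta_\Lambda$ be the products over $j\in\Lambda$. Define the projector $e_\Lambda=q_\Lambda-\prod_{j\in\Lambda}\sigma^j_{33}$, and put $x_\Lambda=\av{q_\Lambda}$ and $u_\Lambda=\av{e_\Lambda}$. Let $x_n$, $u_n$ and $\pi_n$ be the sums of $\theta_\Lambda x_\Lambda$, $\theta_\Lambda u_\Lambda$ and $\theta_\Lambda\av{p_\Lambda}$ over $|\Lambda|=n$, with $x_0=\pi_0=1$. Then $x_n/4\le\pi_n\le9x_n/4$. There are four contributions to $\dot\pi_n$.

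(i) By Eq.~\eqref{eq:2x2}, the detunings, control field and decay contribute at most $-u_n/4-\kappa\Omega_cx_n/2$.

(ii) The probe on $j\in\Lambda$ gives $\av{i\Omega_j^*\sigma^j_{12}p_\Lambda+\text{h.c.}}\le C\eps\sqrt{x_{\Lambda\setminus j}x_\Lambda}$. The weighted sum is at most $C\eps\ell^{d/2}\sqrt{x_{n-1}x_n}$.

(iii) Consider $H_{kl}$ acting on $q_\Lambda$, and let $\Lambda'$ be the image of $\Lambda$ under $k\leftrightarrow l$. The commutator vanishes if $\Lambda'=\Lambda$. Otherwise the exchange term maps the range of $q_\Lambda$ into that of $q_{\Lambda'}$, so $|\av{[H_{kl},q_\Lambda]}|\le CF_{kl}(x_\Lambda+x_{\Lambda'})$. Since $H_{kl}$ commutes with $q_\Lambda+q_{\Lambda'}$, we may replace $\theta_\Lambda$ by $(\theta_\Lambda-\theta_{\Lambda'})/2$ in the sum. By Eq.~\eqref{eq:theta}, the total is at most $C\zeta x_n$.

(iv) The diagonal element of $p_\Lambda-q_\Lambda$ vanishes when all atoms of $\Lambda$ are in $|3\rangle$. Hence $p_\Lambda-q_\Lambda=Z+Z^\dagger$, with $Z=e_\Lambda Zq_\Lambda$ and $\|Z\|\le C\kappa$. The operator $H_{kl}$ is a diagonal operator plus a diagonal operator times the swap of $k$ and $l$. Therefore $\|e_\Lambda H_{kl}\|_\rho\le CF_{kl}(\sqrt{u_\Lambda}+\sqrt{u_{\Lambda'}})$, and likewise for $q_\Lambda$. This gives
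\[
|\av{[H_{kl},Z]}|\le C\kappa F_{kl}(\sqrt{u_\Lambda}+\sqrt{u_{\Lambda'}})(\sqrt{x_\Lambda}+\sqrt{x_{\Lambda'}}).
\]
Only pairs $kl$ that meet $\Lambda$ contribute. The Cauchy--Schwarz inequality and $\sum_lF_{kl}\theta_l\le C\theta_k$ bound the total by $C\kappa\sqrt{u_nx_n}\le u_n/4+C^2\kappa^2x_n$.

The constants in (ii)--(iv) do not depend on $\kappa$ or $\ell$. We fix first a small $\kappa$ and then a large $\ell$, and obtain
\[
\dot\pi_n\le-c\pi_n+C\eps^2\pi_{n-1}.
\]
Initially $\pi_n\le C$, and $\pi_1=\pi_2=0$ for a state on the DFS. Taking for $\theta$ the sum of the weights centred at $\mathbf r_j$ and $\mathbf r_k$ proves Eq.~\eqref{eq:mom}.

\section{Locality of the effective dynamics}\label{app:loc}

\emph{Slow and fast variables.} We embed each atom in the product of a qubit, with states $|1\rangle,|4\rangle$, and a fast mode, with states $|0\rangle,|2\rangle,|3\rangle$. Levels $1,2,3,4$ correspond to $|1,0\rangle,|1,2\rangle,|1,3\rangle,|4,0\rangle$. Then $\bar\rho$ is the partial trace of $\rho$ over the fast modes.

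Let $n_j$ and $\tau_j^+=|4\rangle\langle1|=(\tau_j^-)^\dagger$ act on the qubit. For $\mu=(j,a)$ with $a=2,3$, let $b_\mu=|0\rangle\langle a|$ act on the fast mode. All $b_\mu$ commute with each other and with qubit operators. Equation~\eqref{eq:master} is the restriction to an invariant subspace of the master equation with jumps $b_{j2}$ and Hamiltonian
\begin{equation}
H_4+b^\dagger Mb+b^\dagger v+v^\dagger b+\sum_{j<k}V^{33}_{jk}b^\dagger_{j3}b^\dagger_{k3}b_{k3}b_{j3}.\label{eq:Hb}
\end{equation}
The vector $v$ and the Hermitian matrix $M$ have qubit operators as entries. The non-zero ones are
\begin{gather*}
v_{j2}=\Omega_j(1-n_j),\qquad M_{j2,j2}=\delta_2,\qquad M_{j2,j3}=M_{j3,j2}=\Omega_c,\\
M_{j3,j3}=\delta_3+\sum_kV^{34}_{jk}n_k,\qquad M_{j3,k3}=U_{jk}\tau_j^-\tau_k^+\quad(j\ne k).
\end{gather*}
Let $K$ be $M$ with $\delta_2$ replaced by $\delta_2-i/2$, and let $\Theta=\bigoplus_j\theta_jp$. We claim that
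\begin{equation}
i(K^\dagger\Theta-\Theta K)\le-c\,\Theta.\label{eq:Lyap}
\end{equation}
Evaluate the left side on a vector whose components $\psi_\mu$ lie in the qubit space. Put $u=\sum_j\theta_j\|\psi_{j2}\|^2$ and $x=\sum_{j,a}\theta_j\|\psi_{ja}\|^2$. The part $\bigoplus_jk_0$ of $K$ gives at most $-u/2-\kappa\Omega_cx$. The rest of $K$ is Hermitian, connects only components with $a=3$, and has entries of norm at most $CF_{jk}$. It gives at most $C\zeta x$ with the diagonal of $\Theta$, and $C\kappa\sqrt{ux}$ with its off-diagonal part. Small $\kappa$ and large $\ell$ now yield Eq.~\eqref{eq:Lyap}.

\emph{Decay of the propagator.} Let $\hat G(u)=e^{-i(K+H_4)u}$. Since $\Theta$ commutes with $H_4$, Eq.~\eqref{eq:Lyap} with $\theta\equiv1$ gives $\|\hat G(u)\|\le Ce^{-cu}$. We upgrade this to
\begin{equation}
\|\hat G_{\mu\nu}(u)\|\le Ce^{-cu}F_{jk},\qquad\mu=(j,a),\ \nu=(k,b),\label{eq:Gdecay}
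\end{equation}
by the squaring argument used for matrices with off-diagonal decay~\cite{Jaffard,Sun}.

Let $f(u)\ge1$ be the smallest number with $\|\hat G_{\mu\nu}(u)\|\le e^{-cu}f(u)F_{jk}$ for all $\mu,\nu$. We have $\min(F_{jl},F_{lk})\le2^sF_{jk}$, and hence $\sum_lF_{jl}F_{lk}\le CF_{jk}$. The Dyson series in $K$ then gives $f(u)\le C$ for $u\le2$.

Each row or column sum of $\|\hat G_{\mu\nu}(u)\|$ is at most $Ce^{-cu}\sum_l\min(1,fF_{jl})\le Ce^{-cu}f^{d/s}$. In $\hat G(2u)=\hat G(u)^2$, we bound the factor that spans the longer distance pointwise and sum the other one. This gives $f(2u)\le Cf(u)^{1+d/s}$. As $1+d/s<2$, iteration gives $\ln f(u)=o(u)$. This proves Eq.~\eqref{eq:Gdecay} with a smaller $c$.

We can now define the vector of qubit operators
\begin{equation}
A=-i\int_0^\infty\!\dd u\,\hat G(u)\,v\,e^{iH_4u},\qquad KA+[H_4,A]+v=0.\label{eq:A}
\end{equation}
The second equation follows by differentiating the integrand. Equivalently, $A|S\rangle=(E_S-K-H_4)^{-1}v|S\rangle$, where the inverse exists because $\hat G$ decays. For each $T$, the vectors with the single component $(j,a)$ equal to $|T\setminus j\rangle$, $j\in T$, span an invariant subspace of $K+H_4$. On it, $K+H_4$ is the block matrix in Eq.~\eqref{eq:g}. Hence
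\begin{equation}
A_{j2}=L_j,\qquad v^\dagger A=\sum_j\Omega_j^*L_j,\qquad H'=\tfrac12(v^\dagger A+A^\dagger v).\label{eq:AL}
\end{equation}

\emph{Norms.} We use a quantum version of the oscillation norms of interacting particle systems~\cite{Liggett}. Let $P$ and $Q$ run over the $3N$ single-qubit Pauli operators. For a qubit operator $X$, define
\[
\|X\|_{(0)}=\|X\|,\qquad\|X\|_{(n+1)}=\|X\|+\sum_P\|[P,X]\|_{(n)}\quad(n=0,1).
\]
The Leibniz rule gives $\|XY\|_{(n)}\le2\|X\|_{(n)}\|Y\|_{(n)}$. If $X$ acts on $k\ge1$ qubits, then
\begin{equation}
\|X\|_{(2)}\le(1+6k+36k^2)\|X\|\le43k^2\|X\|.\label{eq:k2}
\end{equation}
For a matrix $G$ of qubit operators, $|G|_n$ denotes the largest row or column sum of $\|G_{\mu\nu}\|_{(n)}$.

For a linear map $\cG$, we write $\sz\cG\le a$ if it has a representation
\[
\cG X=\sum_{P,i}B_{Pi}[P,X]B'_{Pi},\qquad\sum_i\|B_{Pi}\|_{(2)}\|B'_{Pi}\|_{(2)}\le a\quad\text{for each }P.
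\]
The index $i$ may be continuous. For such a map and $n=0,1$,
\begin{equation}
\|\cG X\|_{(n)}+\sum_Q\big\|[Q,\cG X]-\cG[Q,X]\big\|_{(n)}\le Ca\|X\|_{(n+1)}.\label{eq:size}
\end{equation}
Indeed, each term of $[Q,\cG X]-\cG[Q,X]$ contains one of $[Q,B]$, $[Q,B']$ and $[Q,P]$, and these are summable over $Q$.

Call a family $(Y_\alpha)$ \emph{$a$-local} if $\|Y_\alpha\|_{(2)}\le a$ and the map $X\mapsto\sum_\alpha B_\alpha[Y_\alpha,X]B'_\alpha$ has $\sz{\cdot}\le a$ whenever $\|B_\alpha\|_{(2)},\|B'_\alpha\|_{(2)}\le1$. The adjoint family is then $a$-local too. By inspection, $(v_\mu)$ is $C\eps$-local and $(M_{\mu\nu})$ is $C$-local.

\emph{Locality of $A$.} Write $X^{[u]}=e^{-iH_4u}Xe^{iH_4u}$ and $\varphi_k=\sum_lV^{44}_{kl}n_l$. Then
\begin{equation}
(\tau_k^+)^{[u]}=e^{-iu\varphi_k}\tau_k^+,\qquad[e^{-iu\varphi_k},X]=-i\int_0^u\!\dd w\,e^{-iw\varphi_k}[\varphi_k,X]e^{-i(u-w)\varphi_k}.\label{eq:phase}
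\end{equation}
Since the couplings are summable, $|K^{[u]}|_2\le\mathrm{poly}(u)$ and the entries of $K^{[u]}$ form a $\mathrm{poly}(u)$-local family. Here $\mathrm{poly}$ denotes polynomials with coefficients of the type $C$. From $\|[P,X^{[u]}]\|=\|[P^{[-u]},X]\|$ we also get
\begin{equation}
\|X^{[u]}\|_{(1)}\le C(1+|u|)\|X\|_{(1)}.\label{eq:ising}
\end{equation}

For $0\le w\le u$, let $G(w,u)=e^{-iH_4w}\hat G(u-w)e^{iH_4u}$. It satisfies $\partial_uG=-iGK^{[u]}$ and $\partial_wG=iK^{[w]}G$. With commutators taken entrywise,
\begin{equation}
[G(w,u),X]=-i\int_w^u\!\dd w'\,G(w,w')\,[K^{[w']},X]\,G(w',u).\label{eq:Duh}
\end{equation}
Equation~\eqref{eq:Gdecay} gives $|G(w,u)|_0\le Ce^{-c(u-w)}$. Setting $X=P$ in Eq.~\eqref{eq:Duh} and summing over $P$ gives
\[
|G(w,u)|_{n+1}\le|G(w,u)|_0+C\int_w^u\!\dd w'\,|G(w,w')|_n\,|K^{[w']}|_{n+1}\,|G(w',u)|_n.
\]
Applying this twice, we obtain
\begin{equation}
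|G(w,u)|_2\le\mathrm{poly}(u)\,e^{-c(u-w)}.\label{eq:G2}
\end{equation}

Since $v$ commutes with $H_4$, we have $A=-i\int_0^\infty\dd u\,G(0,u)v$, and so $\|A_\mu\|_{(2)}\le C\eps$. Now insert Eq.~\eqref{eq:Duh} into $[Gv,X]=[G,X]v+G[v,X]$. The sum over $\mu$ is controlled by the column sums of the left propagator, the middle factor by the locality of $K^{[w']}$, and the right factor by row sums. The term $G[v,X]$ is controlled by column sums and the locality of $v$. All time integrals converge by Eq.~\eqref{eq:G2}. Thus \emph{$(A_\mu)$ is $C\eps$-local}.

Define
\begin{equation}
\cH X=i[H_4,X],\qquad\cW X=A^\dagger XA-\tfrac12\{A^\dagger A,X\}=\tfrac12\big(A^\dagger[X,A]+[A^\dagger,X]A\big).
\end{equation}
The dissipators in $\Le^\dagger$ have the same form as $\cW$. By Eq.~\eqref{eq:AL} and the locality of $A$ and $v$,
\begin{equation}
\sz\cW\le C\eps^2,\qquad\sz{\Le^\dagger-\cH}\le C\eps^2.\label{eq:sizes}
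\end{equation}

\emph{Spreading of observables.} We finally show that
\begin{equation}
\|e^{t\Le^\dagger}X\|_{(2)}\le Ce^{Cat}\|X\|_{(2)},\qquad a=\eps^2+V_{\rm t}.\label{eq:spread}
\end{equation}
Let $\cH_0$ be the part of $\cH$ due to the marked pairs, and $\cG=\Le^\dagger-\cH_0$. Then $\sz\cG\le Ca$.

For all real $t$, the operator $e^{t\cH_0}P$ has norm one and acts only on the atom of $P$ and its at most $z$ marked partners. Expand it in Pauli strings and use the Leibniz rule. This expresses $[e^{t\cH_0}P,X]$ as a bounded number of terms $B[Q,X]B'$, with $B,B'$ bounded and $B,B',Q$ acting on those atoms. Each $Q$ arises from at most $3(z+1)$ operators $P$. Consequently $\|e^{t\cH_0}X\|_{(n)}\le C\|X\|_{(n)}$, and $\cG_t=e^{-t\cH_0}\cG e^{t\cH_0}$ obeys $\sz{\cG_t}\le Ca$.

The propagator $\cU(t,u)$ of $\cG_t$ is completely positive and unital, so it contracts $\|\cdot\|_{(0)}$. For $X_t=\cU(t,u)X$,
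\[
[Q,X_t]=\cU(t,u)[Q,X]+\int_u^t\!\dd w\,\cU(t,w)\big([Q,\cG_wX_w]-\cG_w[Q,X_w]\big).
\]
Suppose that $\cU(t,u)$ has norm at most $e^{Ca(t-u)}$ with respect to $\|\cdot\|_{(n)}$. Summing over $Q$ and using Eq.~\eqref{eq:size} and Gr\"onwall's inequality gives a bound of the same form for $\|\cdot\|_{(n+1)}$. Two steps prove Eq.~\eqref{eq:spread}, since $e^{t\Le^\dagger}=e^{t\cH_0}\cU(t,0)$.

\section{Error bounds for the long-time dynamics and optical response}\label{app:main}

Let $\rho(0)$ be supported on the DFS. Equation~\eqref{eq:mom} gives, at all times,
\begin{equation}
\|b_\mu\|_\rho\le C\eps,\qquad\|b_\mu b_\nu\|_\rho\le C\eps^2.\label{eq:bb}
\end{equation}
The product $b_\mu b_\nu$ vanishes when both factors belong to one atom. Below, $X$ and $Y$ are qubit operators. From Eq.~\eqref{eq:Hb},
\begin{equation}
\L^\dagger X=\cH X+\L'X,\qquad\L'X=ib^\dagger[M,X]b+ib^\dagger[v,X]+i[v^\dagger,X]b.\label{eq:Lprime}
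\end{equation}
For $n=0,1$ we have $\sum_{\mu\nu}\|[M_{\mu\nu},X]\|_{(n)}\le C\|X\|_{(n+1)}$ and $\sum_\mu\|[v_\mu,X]\|_{(n)}\le C\eps\|X\|_{(n+1)}$. Since $Y$ commutes with $b^\dagger$, Eq.~\eqref{eq:bb} yields
\begin{equation}
\|\L'X\|_\rho\le C\eps\|X\|_{(1)},\qquad|\av{Y\L'X}|\le C\eps^2\|Y\|\|X\|_{(1)}.\label{eq:Lpb}
\end{equation}

\emph{Local adiabatic following.} We estimate the mismatch $D_\mu=b_\mu-A_\mu$. For $\mu=(j,a)$ and $\nu=(k,b)$,
\[
[b_\mu,b_\nu^\dagger]=\delta_{\mu\nu}(1-q_j)-\delta_{jk}b_\nu^\dagger b_\mu,\qquad q_j=\sum_ab^\dagger_{ja}b_{ja}.
\]
Hence $\L^\dagger b=-iKb-iv+R^0$. Each $R^0_\mu$ is a sum of terms $b^\dagger bb$, whose qubit coefficients have total norm at most $C$, and terms $b^\dagger b$, whose coefficients have total norm at most $C\eps$. The interaction $V^{33}$ contributes terms of the first kind.

Equation~\eqref{eq:A} gives $\cH A=-iKA-iv$. Therefore
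\begin{equation}
\L^\dagger D=-iKD+R,\qquad\|R_\mu\|_\rho\le C\eps^2,\qquad|\av{YR_\mu}|\le C\eps^3\|Y\|,\label{eq:D}
\end{equation}
where $R=R^0-\L'A$, and we used Eqs.~\eqref{eq:bb} and~\eqref{eq:Lpb}. Each $D_\mu$ commutes with all jump operators $b_{j2}$. It follows that $\L^\dagger(ZD_\mu)=(\L^\dagger Z)D_\mu+Z\L^\dagger D_\mu$ for every operator $Z$.

Let $\Phi=\av{D^\dagger\Theta D}$, with $\theta$ centred on the atom of $\mu$. Equations~\eqref{eq:Lyap} and~\eqref{eq:D} give $\dot\Phi\le-c\Phi+C\eps^2\sqrt\Phi$. Also $\Phi(0)\le C\eps^2$. Thus
\begin{equation}
\|D_\mu\|_\rho\le C(\eps e^{-ct}+\eps^2).\label{eq:D2}
\end{equation}

Correlations of $D_\mu$ with qubit operators are smaller by one more power of $\eps$. Fix $Y$ and $\mu$, and set $Z_\nu(u)=[YG_{\mu\nu}(0,u)]^{[-u]}$. This row vector solves $\partial_uZ=\cH Z-iZK$ with $Z_\nu(0)=\delta_{\mu\nu}Y$. Equations~\eqref{eq:ising} and~\eqref{eq:G2} give $\sum_\nu\|Z_\nu(u)\|_{(1)}\le Ce^{-cu}\|Y\|_{(1)}$. With $Z=Z(t-t')$ and expectations taken at time $t'$,
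\[
\frac{\dd}{\dd t'}\av{ZD}=\av{(\L'Z)D}+\av{ZR}.
\]
By Eqs.~\eqref{eq:Lpb}--\eqref{eq:D2}, the right side has modulus at most $Ce^{-c(t-t')}(\eps^2e^{-ct'}+\eps^3)\|Y\|_{(1)}$. At $t'=0$ we have $|\av{ZD}|\le C\eps e^{-ct}\|Y\|_{(1)}$. Integration gives
\begin{equation}
|\av{YD_\mu}|\le C(\eps e^{-ct}+\eps^3)\|Y\|_{(1)}.\label{eq:D3}
\end{equation}
The case $Y=1$, $\mu=(j,2)$ is Eq.~\eqref{eq:pol}.

\emph{Closing the equations.} Let $\L_AX$ be $\L^\dagger X$ of Eq.~\eqref{eq:Lprime} with $b$ replaced by $A$, keeping the order of factors. We use
\[
b_\mu^\dagger Yb_\nu-A_\mu^\dagger YA_\nu=D_\mu^\dagger YD_\nu+A_\mu^\dagger YD_\nu+D_\mu^\dagger YA_\nu
\]
for the quadratic term, and $b=A+D$ for the linear ones. Equations~\eqref{eq:D2} and~\eqref{eq:D3} give
\begin{equation}
|\av{\L^\dagger X-\L_AX}|\le Cr(t)\|X\|_{(2)},\qquad r(t)=\eps^2e^{-ct}+\eps^4.\label{eq:resid}
\end{equation}

We next identify $\L_A$. Using $iA^\dagger[M,X]A=iA^\dagger(K^\dagger X-XK)A+\sum_jL_j^\dagger XL_j$ and $KA+v=i\cH A$, we find
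\[
\L_AX=\cH X+(\cH A^\dagger)XA+A^\dagger X(\cH A)+iA^\dagger vX-iXv^\dagger A+\sum_jL_j^\dagger XL_j.
\]
By its definition, $\L_A1=0$, which reads
\begin{equation}
\cH(A^\dagger A)+i(A^\dagger v-v^\dagger A)+\sum_jL_j^\dagger L_j=0.\label{eq:optical}
\end{equation}
Moreover, $(\cH\cW-\cW\cH)X=(\cH A^\dagger)XA+A^\dagger X(\cH A)-\frac12\{\cH(A^\dagger A),X\}$. Combining these three identities with Eq.~\eqref{eq:AL} gives
\begin{equation}
\L_A=\Le^\dagger+\cH\cW-\cW\cH.
\end{equation}

The commutator is removed by passing from $X$ to $(1-\cW)X$, because
\[
\L^\dagger(1-\cW)X-(1-\cW)\Le^\dagger X=(\L^\dagger-\L_A)X-\L'\cW X+\cW(\Le^\dagger-\cH)X.
\]
By Eqs.~\eqref{eq:size}, \eqref{eq:sizes} and~\eqref{eq:Lpb}, the last two terms have expectations of modulus at most $C\eps^4\|X\|_{(2)}$. Together with Eq.~\eqref{eq:resid},
\[
\Big|\frac{\dd}{\dd t}\av{(1-\cW)X}-\av{(1-\cW)\Le^\dagger X}\Big|\le Cr(t)\|X\|_{(2)}.
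\]
Apply this at time $t'$ to $e^{(t-t')\Le^\dagger}X$ and integrate over $0\le t'\le t$. Since $\|\cW X\|\le C\eps^2\|X\|_{(1)}$, we obtain
\begin{equation}
\big|\Tr X\big[\bar\rho(t)-e^{t\Le}\rho(0)\big]\big|\le C\eps^2(1+\eps^2t)\max_{0\le u\le t}\|e^{u\Le^\dagger}X\|_{(2)}.\label{eq:final}
\end{equation}
Equations~\eqref{eq:spread} and~\eqref{eq:k2} now give Eq.~\eqref{eq:main}, by duality of the trace and operator norms. Using instead Eq.~\eqref{eq:k2} with $k=N$, and $\|e^{u\Le^\dagger}X\|\le\|X\|$, gives Eq.~\eqref{eq:global}. The choice $X=L_j$ gives the further error quoted below Eq.~\eqref{eq:pol}.

For a time-dependent probe we define $A$ with the instantaneous $\Omega_j$. As $A$ is linear in them, $|\dot\Omega_j|\le\eps^3$ makes $\dot A$ a $C\eps^3$-local family. The only new terms are $-\dot A$ in $R$, and $\dot\cW$ with $\sz{\dot\cW}\le C\eps^4$. Neither changes the estimates.

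\section{Convergence to Dicke states}\label{app:dicke}

Assume Eq.~\eqref{eq:res} and fix $m$. Since $\cH=0$, Eq.~\eqref{eq:optical} gives
\[
H'-\frac i2\sum_jL_j^\dagger L_j=\sum_j\Omega_j^*L_j.
\]
Thus $H'|D_m\rangle=0$, and $|D_m\rangle$ is stationary. Call a subspace \emph{invariant} if all $L_j$ preserve it. By the same identity, the effective dynamics then preserves it too.

\emph{Criterion.} The following statements are equivalent (cf.\ Ref.~\cite{Kraus}): (a) $|D_m\rangle$ attracts all states; (b) every non-zero invariant subspace contains $|D_m\rangle$; (c) no non-zero invariant subspace is orthogonal to $|D_m\rangle$.

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are immediate. For the remaining one, note that the fidelity increases at the rate $\sum_j\langle D_m|L_j\rho L_j^\dagger|D_m\rangle\ge0$. If it does not tend to one, time averaging gives a stationary state $\sigma$ with $\Pi\sigma\Pi\ne0$, where $\Pi=1-|D_m\rangle\langle D_m|$. The rate vanishes for $\sigma$, and $L_j=L_j\Pi$, so $\Pi\sigma\Pi$ is stationary as well. The support of a positive stationary operator is preserved by the jump operators. This contradicts (c).

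\emph{Reduction.} Write the amplitudes of a state as $f(S)\prod_{j\in S}\Omega_j$. Acting on $f$, the operator $L_j$ is $\Omega_j$ times the jump operator of a uniform unit probe, and $|D_m\rangle$ is the constant function. Property (b) therefore does not depend on the profile, and we may set all $\Omega_j=1$.

The operators $\Omega_c^2L_j$ are built from $h^T(1+\chi h^T)^{-1}$, with $\chi=\eta/\Omega_c^2$. They are rational in $\chi$ and regular at $\chi=0$. Property (c) says that the covectors $\langle D_m|L_{j_1}\cdots L_{j_n}$, $n\ge0$, span the dual space. If this holds at $\chi=0$, then some determinant is a non-zero rational function of $\chi$, and has finitely many zeros. It therefore suffices to prove (c) for the limiting operators
\[
(\ell_jf)(S)=\mathbf 1_{j\notin S}\sum_{k\in S}V_{jk}\big[f(S)-f((S\setminus k)\cup j)\big].
\]

\emph{Induction.} Put $\hat f(R)=\sum_{S\supseteq R}f(S)$. Let $\mathcal V$ be preserved by all $\ell_j$ and orthogonal to the constant function, so that $\hat f(\emptyset)=0$ on $\mathcal V$. Suppose that $\hat f(R)=0$ for all $f\in\mathcal V$ and all $|R|=n$, where $n<m$. For $j\notin R$, summing over $S\supseteq R$ gives
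\[
0=\widehat{\ell_jf}(R)=\sum_{k\notin R}V_{jk}\big[\hat f(R\cup k)-\hat f(R\cup j)\big]+\sum_{k\in R}V_{jk}\big[\hat f(R)-\hat f((R\setminus k)\cup j)\big].
\]
The second sum vanishes by hypothesis. Hence $j\mapsto\hat f(R\cup j)$ lies in the kernel of the Laplacian of the graph with $R$ removed. As $V_{jk}\ge0$, it takes equal values at the ends of each edge of that graph.

On sets of size $n+1$, the function $\hat f$ is thus invariant under every transposition along an edge. These transpositions generate all permutations, because the graph is connected. So $\hat f$ is constant on such sets. Its sum over them is $\binom m{n+1}\hat f(\emptyset)=0$, and the constant is zero. On sets of size $m$ we have $\hat f=f$. Therefore $\mathcal V=\{0\}$.

\section{Relaxation time of a single excitation}\label{app:gap}

Absorb the probe phases into the basis states $|j\rangle$ and measure time in units of $1/\Gamma$. Up to phases of the jump operators,
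\[
L_j=\sum_{k\sim j}|k\rangle(\langle k|-\langle j|),\qquad\sum_jL_j^\dagger L_j=2\Delta,\qquad H'=\omega\Delta,\qquad\omega=\frac{\mathrm{Re}\,g_0}{|g_0|^2}.
\]
Here $k\sim j$ denotes neighbours. The dark state is uniform, and $\Pi$ projects on its complement.

\emph{General graphs.} Let $Y$ be the pseudoinverse of $\Delta$. Both $\Pi$ and $Y$ commute with $H'$. For any vector $\psi$,
\[
L_j\psi=\phi_j-(\Delta\psi)_j|j\rangle,\qquad\phi_j=\sum_{k\sim j}(\psi_k-\psi_j)(|k\rangle-|j\rangle).
\]
Since $\phi_j$ is orthogonal to the dark state,
\begin{equation}
\Le^\dagger\Pi=-\Delta^2/N,\qquad\Le^\dagger Y=-2\Pi+\sum_jL_j^\dagger YL_j.
\end{equation}
Write $\Delta=BB^\dagger$, where $B$ is the oriented incidence matrix. Then $B^\dagger YB$ is a projector, so $\langle\phi_j|Y|\phi_j\rangle\le\sum_{k\sim j}|\psi_k-\psi_j|^2$. These bounds sum to $2\langle\psi|\Delta|\psi\rangle$. The inequalities $\frac12|a|^2-|b|^2\le|a+b|^2\le2|a|^2+2|b|^2$, in the seminorm defined by $Y$, give
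\[
\tfrac12y_-\Delta^2-2\Delta\le\sum_jL_j^\dagger YL_j\le2y_+\Delta^2+4\Delta.
\]

First take $X=N(2y_++4)\Pi+Y$. Since $4\Delta\le\Pi+4\Delta^2$, we get $\Le^\dagger X\le-\Pi$. Since $\|Y\|\le\Tr Y\le Ny_+$,
\[
N(2y_++4)\Pi\le X\le N(3y_++4)\Pi.
\]
Hence $\Le^\dagger X\le-\lambda_-X$, and $\Tr[\Pi e^{t\Le}\rho]\le\frac32e^{-\lambda_-t}$ for every state $\rho$. This bounds the decay rates of the block $\Pi\rho\Pi$, which evolves autonomously. Coherences with the dark state evolve with $-(1\pm i\omega)\Delta$, and their rates are at least $1/\|Y\|\ge\lambda_-$. Thus $\lambda\ge\lambda_-$.

Next take $X=\frac12Ny_-\Pi+Y$. Using $\Delta\le2d_{\max}\Pi$,
\[
\Le^\dagger X\ge-2\Pi-2\Delta\ge-\frac{4+8d_{\max}}{Ny_-}X.
\]
The expectation of $X$ vanishes in the stationary state and cannot decay faster than this rate. This proves the upper bound in Eq.~\eqref{eq:gap}.

\emph{Open chain.} At $\delta_2=\Omega_c^2/2V$ we have $g_0=-i$ and $\omega=0$. Let $d_x$ be the degree of site $x$, and $\nabla^2X=-\{\Delta,X\}$. Expanding $\sum_jL_j^\dagger XL_j$ gives, for $x\ne y$,
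\[
(\Le^\dagger X)_{xy}=\begin{cases}-(d_x+d_y)X_{xy},&|x-y|=1,\\(\nabla^2X)_{xy}+\delta_{|x-y|,2}X_{xy},&|x-y|\ge2.\end{cases}
\]
No diagonal entry of $X$ appears on the right. On diagonal matrices, viewed as vectors, $\Le^\dagger$ acts as $-\Delta$. The generator is therefore block triangular.

The diagonal block has gap $\lambda_1=4\sin^2(\pi/2N)$, with eigenvector $c_x=\cos[\pi(x-\frac12)/N]$. The entries with $|x-y|=1$ have rates $d_x+d_y\ge2\ge\lambda_1$.

It remains to treat the block $y\ge x+2$ and its mirror image. This block is obtained by setting the entries with $y=x+1$ to zero. It is real and symmetric, with non-negative off-diagonal elements. Consider $X_{xy}=c_x-c_y$, which is positive there and obeys $\nabla^2X=-\lambda_1X$ before the truncation. At $y=x+2$ the truncation removes $X_{x,x+1}+X_{x+1,x+2}=X_{x,x+2}$, and the term $\delta_{|x-y|,2}X_{xy}$ restores exactly this amount. So $X$ is a positive eigenvector of the block, and by the Perron--Frobenius theorem $-\lambda_1$ is its largest eigenvalue. This proves Eq.~\eqref{eq:exact}.

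\end{document}
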